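\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{Uncertain Supply Conditions in Sequential Search Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Sellers usually know what a product costs and which rivals have it, while buyers must infer both from the quotes they collect. With sequential search, this asymmetry is generally thought to raise prices. We show that when search is cheap it can instead lower them by an arbitrarily large factor. We bound all symmetric equilibria, for any number of firms and any distribution of product availability, without restricting beliefs. As the search cost $c$ vanishes, almost every buyer compares prices. Her loss from markups and search is at most a multiple of $c$ that does not depend on the share $\lambda$ of fully informed buyers. If the production cost is disclosed, her loss is at least of order $c/\lambda$. With two firms and a cost density we find the exact limit: markups are $(2\theta_1+o(1))c$, where $\theta_1$ is the probability that only one firm has the product.
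\end{abstract}

\section{Introduction}

In the standard model of sequential search (Stahl 1989), buyers know everything about the market except the individual prices. In markets for fuel, loans or over-the-counter securities they know much less. Sellers know the wholesale cost and which rivals can deliver, and a buyer learns about these supply conditions only from quotes and stock-outs. Does this information asymmetry give sellers market power?

Atayev (2021) draws attention to the asymmetry on product availability and analyzes it under simultaneous search. For sequential search he treats a special case, with two or three sellers, a single search decision and passive beliefs. For the asymmetry on production cost, the accepted answer is that it raises prices (Dana 1994; Janssen, Pichler and Weidenholzer 2011; Duffie, Dworczak and Zhu 2017). This is one argument for publishing price benchmarks. The answer comes from reservation-price equilibria, which typically do not exist when the search cost is small relative to the uncertainty. Outside that class little is known, because prices are signals and a buyer's decision can depend on her whole history.

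We study Stahl's model with $N$ firms, where sellers know both the common cost and the number of firms that have the product. A share $\lambda>0$ of buyers see all prices. The others visit firms one at a time at cost $c$. We define the \emph{loss} of such a buyer as the markup she pays plus her search expenditure.

Our main result, Theorem \ref{t:main}, is that as $c\to0$ the loss in every symmetric equilibrium is at most a constant times $c$. The constant depends only on $N$ and on the distribution of availability. It does not depend on $\lambda$ or on the cost distribution, and it equals $2N-1$ when all firms have the product. If prices have no mass points and all firms have the product, the average markup is asymptotically at most $2c$, whatever $N$ is. When the cost is disclosed, by contrast, markups are at least of order $c/\lambda$. So if fully informed buyers are scarce, hiding the cost benefits all buyers, by a factor that grows without bound as $\lambda$ falls.

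The argument has two steps. First, suppose buyers accept some price without looking at a second one. Sellers can post that price whenever their cost is lower, and earn a margin that does not shrink with $c$. As profits must vanish with $c$, buyers must almost always compare, at every price that is not close to the lowest possible cost. Ignorance of the cost thus commits buyers to comparison. Second, the profit of the most expensive sellers comes from the few buyers who still accept their first quote. We show that it is at most twice what a second quote would have saved at the prices that such buyers accept. Optimal search bounds that saving by the cost of search. Neither step requires us to compute an equilibrium.

With two firms and a cost density we go further (Theorem \ref{t:duo}). If $\theta_1$ is the probability of a monopoly, every symmetric equilibrium has markups $(2\theta_1+o(1))c$ and loss $(1+2\theta_1+o(1))c$. Uncertain availability is then the only first-order source of market power between competing sellers. If both firms surely have the product, markups are negligible even relative to $c$, for every $\lambda$. The same holds for any number of sellers under the search protocol used by Dana and by Atayev.

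Section 2 discusses earlier work and Section 3 sets out the model. Section 4 derives the main bound. Section 5 examines disclosure and availability, Section 6 contains extensions, and Section 7 concludes. Proofs are in the appendix.

\section{Related Literature}

The closest papers study sequential search with an unknown common cost. Dana (1994) considers two cost levels and a single decision to learn all prices. Janssen, Pichler and Weidenholzer (2011) allow a continuum of costs and one-at-a-time search. They give a sufficient condition for a reservation-price equilibrium to exist, and show that its prices are higher on average than under a known cost. Duffie, Dworczak and Zhu (2017) build a theory of benchmarks on this comparison. Our results do not contradict theirs, since we study the parameter region in which buyers search actively.

Janssen, Parakhonyak and Parakhonyak (2017) enter that region. For a duopoly with two cost levels they construct equilibria without a reservation price, and they find numerically that uncertainty may benefit buyers. The idea that low-cost sellers imitate high-cost prices until buyers are willing to search is due to them and to Dana. The idea that cost uncertainty can make buyers better informed, and so strengthen competition when search is cheap, goes back to the duopoly model of Benabou and Gertner (1993). To our knowledge, no earlier paper bounds all symmetric equilibria for an arbitrary number of firms, or shows that the dependence of markups on $\lambda$ disappears.

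Under simultaneous search (Burdett and Judd 1983) prices cannot influence the search decision. In that setting Atayev (2021) shows that greater availability may harm buyers, and Atayev (2022) shows that buyers may gain from not observing the cost. The first paper also remarks that, under sequential search, oligopolists would want to pose as monopolists. Theorem \ref{t:duo} determines what this costs buyers.

Finally, Bergemann, Brooks and Morris (2021) also bound prices without solving for equilibrium, by means of a few deviations. Their bound is stated in terms of the distribution of the number of quotes. Ours is stated in terms of the search cost, which determines that distribution.

\section{Model}

\subsection{Assumptions, Timing, and Equilibrium Concept}

There are $N\ge2$ firms. Nature selects $n\geq 1$ of them at random to be \emph{sellers}; the others are \emph{empty}. The probability of $n$ sellers is $\theta_n$, and $\theta_1<1$. Independently, nature draws a common marginal cost $k\in[0,v)$ from a distribution function $G$. We assume
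\[
G(0)=0<G(\eta)\quad\text{for all }\eta>0 .
\]
That is, the lowest cost is normalized to zero and carries no atom. Sellers observe $k$, $n$ and possibly a payoff-irrelevant public signal. Together these form the \emph{state}. A state with $n\ge2$ is an \emph{oligopoly state}.

Sellers simultaneously choose prices from a set $\mathcal P$. This is either the grid $\{0,\delta,2\delta,\dots,v\}$ or the interval $[0,v]$, in which case we put $\delta=0$. Before pricing, each seller privately draws an independent \emph{priority} $u$, uniform on $[0,1]$, which serves only to break ties.

A unit mass of buyers each want one unit and value it at $v$. They do not observe the state or the priorities. A share $\lambda\in(0,1)$ are \emph{shoppers}, who see all prices. The rest are \emph{costly buyers}. A costly buyer starts with a free quote $p_1$ from a random seller. She may then visit the other firms one at a time in random order. Each visit costs $c>0$, whether or not the firm is empty, and she may stop at any time. Every buyer purchases at the lowest price she has seen, and ties go to the higher priority. A monopolist therefore charges $v$.

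An \emph{equilibrium} is a symmetric Bayesian-Nash equilibrium. It specifies in each state a joint distribution $\mu$ of a seller's price and priority, under which sellers best respond, and a stopping strategy that is optimal for costly buyers ex ante. Strategies are measurable, and $F$ denotes the distribution of the price under $\mu$.

An equilibrium is \emph{perfect} if the stopping strategy is also optimal after every history, under a belief that follows Bayes' rule where possible. A belief is a distribution over triples $(k,n,\mu)$, where $(k,n)$ is in the support of the prior, $n$ is compatible with the history, and $\mu$ is a symmetric equilibrium of the sellers' game at $(k,n)$ given the buyers' strategy. Our upper bounds do not require perfection.

We write $E[X;B]$ for $E[X\mathbf 1_B]$ and use three measures of market power:
\begin{align*}
M_0&=E[\text{lowest price}-k;\ n\ge2],\\
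M&=E[\text{average price paid by all buyers}-k;\ n\ge2],\\
L&=E[\text{price paid by a costly buyer}-k;\ n\ge2]+E[\text{her search expenditure}].
\end{align*}
Thus $M_0\le M\le L$. A shopper's surplus falls short of its frictionless level, $(1-\theta_1)E[v-k]$, by $M_0$. A costly buyer's falls short by $L$.

All limits are taken along an arbitrary sequence of equilibria with $c\to0$ and $\delta/c\to0$, holding $N,\theta,G,v$ and $\lambda$ fixed.

\subsection{Discussion of Assumptions}

Only the size of $c$ relative to prices and costs matters. Our limit thus describes markets where one more visit is cheap compared with the fluctuations in supply conditions. How small $c$ must be depends on $G$ and $\lambda$.

Priorities can be read as infinitesimal differences in quality. Tie-breaking rules that depend on private types are a familiar device in discontinuous games (Jackson, Simon, Swinkels and Zame 2002). When $F$ has no mass points the rule is irrelevant, so every such equilibrium of the usual model is an equilibrium of ours. When $F$ has mass points, we use the rule to ensure that the worst-placed seller wins no ties. The price grid is allowed because it guarantees existence.

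\section{Equilibrium Analysis}

We first describe the incentives of each side of the market. We then show that sellers' profits are tied to what buyers forgo by not searching, and derive the main result.

\subsection{Preliminary Results}

\begin{proposition}\label{p:exist}
If $\delta>0$, a perfect equilibrium exists.
\end{proposition}

We multiply a seller's demand and profit by $n$. Average profit then equals the average markup paid.

Let $\rho_n(p)$ be the probability that a costly buyer with first quote $p$ stops before obtaining a second quote, when there are $n$ sellers. We call such a buyer \emph{captive}. In an oligopoly state define
\[
R=R_n(k)=(1-\lambda)\sup_{p\in\mathcal P}\,(p-k)\rho_n(p),
\qquad
\bar\rho=\sup_{p\in\mathcal P,\ p\ge k}\rho_n(p).
\]
The \emph{captive rent} $R$ is the profit a seller can secure from captive buyers alone. Since buyers do not observe $k$, the function $\rho_n$ does not depend on it, and $R_n$ is nonincreasing.

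A seller's \emph{rank} $x$ is the probability that a given rival loses to it, by having a higher price, or the same price and a lower priority. In equilibrium, ranks are uniform on $[0,1]$. Let $y(x)$ be the markup at rank $x$, a nonincreasing function that we take to be right-continuous. Let $r(x)=\rho_n(k+y(x))$. Put $b_2=2$ and $b_n=2(1-\lambda)$ for $n\ge3$.

\begin{lemma}\label{l:sellers}
In every oligopoly state and for almost every $x$, we have $y(x)\ge0$ and
\begin{align}
R&\le y(x)\left[(1-\lambda)r(x)+\min\{nx,\ b_nx+nx^2\}\right],\label{e:upper}\\
R&\ge(2-\bar\rho)\,x^{n-1}\,(y(x)-\delta).\label{e:lower}
\end{align}
Sellers earn at least $R$, and exactly $R$ if $F$ has no mass points.
\end{lemma}

Inequality \eqref{e:upper} says that an expensive seller sells only to captives and to buyers who have met an even more expensive one. Inequality \eqref{e:lower} says that undercutting does not pay. A buyer may react to a price cut by searching more, but if the cut price is the lowest in the market she comes back.

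We turn to buyers. With $n$ sellers, the probability that the first $j$ visits find only empty firms, and the probability that the next visit is the first to find a seller, are
\[
Q_n(j)=\binom{N-n}{j}\Big/\binom{N-1}{j},
\qquad
q_n(j)=Q_n(j)\,\frac{n-1}{N-1-j}.
\]
Define
\[
\Gamma=\max\left\{\frac{Q_m(j)}{q_n(j)}:\ \theta_m>0,\ \theta_n>0,\ n\ge2,\ 0\le j\le N-n\right\}.
\]
This finite number measures how hard it can seem to find a second seller. It is $1$ if $N=2$ or $\theta_N=1$, and it is $(N-1)/(n-1)$ if $n$ is known. Let
\[
\gamma(p)=\int(p-p')^+\,dF(p')
\]
be the expected saving from a second quote, in a given state, for a buyer who holds $p$.

\begin{lemma}\label{l:buyers}
For every Borel set $B$ of prices,
\[
E\left[\int_{B\cap\{\rho_n>0\}}\gamma\,dF;\ n\ge2\right]\le\Gamma c\,\Pr(p_1\in B).
\]
\end{lemma}

The integral is not weighted by $\rho_n$. If even a tiny fraction of buyers accept a price, then accepting is optimal at that price, and this restricts the savings of everyone who is quoted it.

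\subsection{Captive Rents}

The next lemma links the two sides of the market, one state at a time.

\begin{lemma}\label{l:link}
(i) There is a constant $C$, depending only on $\lambda$ and $N$, such that in every oligopoly state
\[
R\le C\left(\int_{\{\rho_n>0\}}\gamma\,dF+\delta\right).
\]
(ii) For every $\varepsilon>0$ there is $\rho_0>0$ such that, in every oligopoly state with $\bar\rho\le\rho_0$ and for every $t\ge0$,
\[
R\le(b_n+\varepsilon)\left(\int_{\{\rho_n>t\}}\gamma\,dF+\delta\right)+vt .
\]
\end{lemma}

To see why, take the most expensive seller that has no captives, with rank $x$ and markup $y$. Its profit is at most about $2xy$. The sellers above it have mass $x$, markups of at least $y$, and some captives. If captives are rare, $y$ far exceeds the typical markup, so a second quote would save nearly all of it. The savings at prices that are sometimes accepted therefore add up to about $xy$ or more, which is half the profit. If captives are common, we rely on shoppers to disperse prices. This is why $C$ depends on $\lambda$.

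With a known cost, captives are indeed common. With an unknown cost they are not.

\begin{lemma}\label{l:rare}
(i) For every $\eta\in(0,v)$ there is $K_\eta$ such that, for all small $c$, we have $\rho_n(p)\le K_\eta c$ whenever $p\ge\eta$, $n\ge2$ and $\theta_n>0$.

(ii) $\displaystyle\lim_{\eta\to0}\ \limsup_{c\to0}\ E[R;\ n\ge2,\ k<\eta]/c=0$.
\end{lemma}

Part (i) is the imitation argument of the introduction. Profits are of order $c$ even in low-cost states, so higher prices can attract only $O(c)$ captives. Part (ii) says that the states near the lowest cost, where this argument fails, contribute little.

\subsection{Main Result}

\begin{theorem}\label{t:main}
Along every sequence of equilibria with $c\to0$ and $\delta/c\to0$:
\begin{itemize}
\item[(i)] the probability that $n\ge2$ and a costly buyer purchases without a second quote tends to zero;
\item[(ii)] $\limsup M_0/c\le N\Gamma$ and $\limsup L/c\le N-1+N\Gamma$;
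\item[(iii)] if $F$ has no mass points in oligopoly states, then $\limsup M/c\le2\Gamma$. If in addition $\theta_2=0$, then $\limsup M/c\le2(1-\lambda)\Gamma$.
\end{itemize}
\end{theorem}

By part (i), sequential searchers behave as if they had committed to at least two quotes. Hence $\liminf L/c\ge1-\theta_1$, and the loss is of order exactly $c$.

Shoppers are indispensable for the result, since without them the monopoly price prevails (Diamond 1971). Yet their number does not appear in part (ii). They only start the process. Once they have made profits small, costly buyers must compare prices, and from then on it is these buyers who discipline sellers.

\section{Comparative Statics}

\subsection{Disclosure of the Cost}

Suppose that $k$ is announced to buyers before they search, while availability remains uncertain. We mark the outcomes of this \emph{transparent} market by a superscript $T$. Proposition \ref{p:exist} applies to it for each $k$.

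\begin{proposition}\label{p:trans}
Let $\delta<c$. In every perfect equilibrium of the transparent market, prices in oligopoly states satisfy
\[
p-k\ge\min\left\{\frac{(1-\lambda)(c-\delta)}{N\lambda},\ v-k-c\right\}.
\]
Hence $\liminf M_0^T/c\ge(1-\theta_1)(1-\lambda)/(N\lambda)$.
\end{proposition}

A buyer who knows the cost recognizes a price within $c$ of the lowest one, and accepts it. The cheapest seller can then raise its price by almost $c$ and lose only shoppers. It refrains only if its markup is of order $c/\lambda$. Uncertain availability alone does not remove this force. Combining Proposition \ref{p:trans} with Theorem \ref{t:main} gives the following comparison.

\begin{corollary}\label{c:rev}
For any equilibria with a hidden cost and any perfect equilibria with a disclosed cost, each of the ratios $M_0/M_0^T$, $M/M^T$ and $L/L^T$ has limit superior at most
\[
\frac{N(N-1+N\Gamma)}{1-\theta_1}\cdot\frac{\lambda}{1-\lambda}.
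\]
In particular, for small $\lambda$ and then small $c$, disclosure harms both types of buyers.
\end{corollary}

The comparison is sharper against Stahl's equilibrium, for which $\theta_N=1$ and $\delta=0$. There (see Janssen, Pichler and Weidenholzer 2011)
\[
\frac{M^T}{c}\to\frac{1-\lambda}{1-\alpha},\qquad
\frac{L^T}{c}\to\frac{\alpha}{1-\alpha},\qquad
\alpha=\int_0^1\frac{dx}{1+\frac{\lambda}{1-\lambda}Nx^{N-1}} .
\]
Jensen's inequality gives $\alpha>1-\lambda$, so both limits exceed $(1-\lambda)/\lambda$. For small $c$, hiding the cost therefore benefits costly buyers in every equilibrium if $\lambda\le1/(2N)$. For $N\ge3$ and equilibria without mass points, it divides the average markup by at least $1/(2\lambda)$. These gains come from sellers. Total surplus is lower with a hidden cost, because buyers search.

\subsection{Product Availability}

With two firms, all equilibria agree to first order.

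\begin{theorem}\label{t:duo}
Let $N=2$ and let $G$ have a density. Along every sequence of equilibria with $c\to0$ and $\delta/c\to0$,
\[
M/c\to2\theta_1\qquad\text{and}\qquad L/c\to1+2\theta_1 .
\]
\end{theorem}

The reasoning is as follows. A rent of order $c$ requires some prices at which a fraction of order $c$ of buyers are captive. These prices attract sellers from all lower cost states. Sellers with markups between $Y$ and $2Y$ add a term of order $R$ to the gain from search. There are of order $\log(1/c)$ such ranges, so the total gain exceeds $c$, and buyers would not accept those prices after all.

The contradiction is avoided only if such prices are confined to a very small set, and the price $v$ can play this role. Buyers who see $v$ suspect a monopoly, but by Lemma \ref{l:rare} they must still be willing to search. Duopolists must therefore post $v$ often enough that searching recovers $\theta_1c$ in total. A duopolist that undercuts $v$ earns twice that amount.

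Greater availability, meaning a lower $\theta_1$, thus benefits buyers twice. Monopoly becomes rarer, and duopolists find it harder to pose as monopolists. If $\theta_1=0$, markups are $o(c)$, so disclosure raises them by an unbounded factor for every $\lambda$. Costly buyers pay $c$ for their second quote. In the limit they prefer a hidden cost to Stahl's equilibrium if and only if $\alpha>1/2$, that is, if $\lambda$ is below approximately $0.557$.

\section{Extensions}

\subsection{Newspaper Search}

Suppose that after her free quote a costly buyer either purchases, or pays $c$ to see all prices. This is the protocol of Dana (1994) and of the sequential extension in Atayev (2021). For $N=2$ it coincides with our main model.

\begin{proposition}\label{p:news}
Under newspaper search, let $N\ge2$ be arbitrary and let $G$ have a density. Along every sequence of equilibria with $c\to0$ and $\delta/c\to0$, we have $L=c+M+o(c)$ and $\limsup M/c\le2\theta_1$. If $\theta_1\theta_2=0$, then $M/c\to0$ and $L/c\to1$.
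\end{proposition}

With a disclosed cost, any price below $k+c$ is accepted in a perfect equilibrium, so $\liminf M^T/c\ge(1-\theta_1)(1-\lambda)$. When $\theta_1\theta_2=0$, Dana's ranking of prices is thus reversed for every $N$ and every $\lambda$.

Atayev (2021) reports that, with a known cost and two or three sellers, greater availability may harm costly buyers. With an unknown cost this effect disappears to first order: if $\theta_1=0$, the limit of $L/c$ does not depend on $\theta$.

\subsection{Search Cost Heterogeneity}

Suppose that costly buyers come in finitely many types, each with a search cost of at most $c$. Theorem \ref{t:main} then holds for the loss of every type. To see this, let $\rho_n$ be the average over types. Lemmas \ref{l:sellers} and \ref{l:link} are unchanged. In the proof of Lemma \ref{l:buyers}, assign each price to a type that stops there and use that type's incentive constraint. The remaining steps are the same.

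\section{Conclusion}

When search is cheap, sellers' private knowledge of their cost does not protect their markups. A buyer who cannot tell a good price from a bad one has to compare, and markups then no longer grow as fully informed buyers become scarce. Publishing the cost lets buyers stop at their first quote, and this can raise the prices they pay many times over.

Three questions remain open. We prove existence only on a price grid, although the grid can be arbitrarily fine and the bounds cover continuous prices too. Our bounds for equilibria with mass points rely on the priority rule, and we do not claim them when ties are broken by a coin toss. Finally, for one-at-a-time search among three or more firms, we determine the order of the loss but not its exact constant.

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{p:exist}}

Stopping strategies $s$ form a finite-dimensional polytope. Distributions $\mu$ on $\mathcal P\times[0,1]$ with a uniform second marginal form a convex set that is compact in the weak topology. A seller's profit at $(p,u)$ depends on $\mu$ only through the numbers $\mu(\{p'\}\times[0,1])$ and $\mu(\{p\}\times[0,u])$. Because the marginal is uniform, these are continuous in $(\mu,u)$. Profit is therefore continuous in $(k,u,\mu,s)$.

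By the Kakutani--Fan--Glicksberg theorem, the sellers' game has a symmetric equilibrium for each $(k,n,s)$. Let $Z(s)$ be the set of triples $(k,n,\mu)$ such that $(k,n)$ is in the support of the prior and $\mu$ is such an equilibrium. The correspondence $Z$ has a closed graph. Let $\mathcal N(s)$ be the set of distributions on $Z(s)$ under which $(k,n)$ has the prior distribution. It is convex, it is nonempty by measurable selection, and $\mathcal N$ has a closed graph.

For a distribution $\nu$ of triples and $\varepsilon>0$, suppose each seller independently replaces its price by a uniformly random one with probability $\varepsilon$. Every feasible history then has a posterior, which is continuous in $\nu$. Let $\mathcal S_\varepsilon(\nu)$ be the set of strategies that are optimal after every history. By backward induction it is nonempty and convex, and $\mathcal S_\varepsilon$ has a closed graph. The same fixed point theorem gives $\nu_\varepsilon\in\mathcal N(s_\varepsilon)$ and $s_\varepsilon\in\mathcal S_\varepsilon(\nu_\varepsilon)$.

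Let $\varepsilon\to0$ along a subsequence on which $s_\varepsilon$, $\nu_\varepsilon$ and the finitely many posteriors converge. The limit $(s,\nu)$ satisfies $\nu\in\mathcal N(s)$. The limiting posteriors are concentrated on $Z(s)$ and obey Bayes' rule where it applies, and $s$ is optimal against them. The public signal implements $\nu$. \qed

\subsection{Proof of Lemma \ref{l:sellers}}

A seller of positive rank sells to shoppers with positive probability, and it could avoid losses by charging $v$. So $y\ge0$ almost everywhere. A seller that charges $p\ge k$ has demand at least $(1-\lambda)\rho_n(p)$, so sellers earn at least $R$.

Consider a seller with price $p$ and rank $x$. In a costly buyer's order of the $n$ sellers, it occupies each position with probability $1/n$. If it is first, it sells only if she is captive or the second seller loses to it. If it is second, it sells only if the first loses to it. If it is later, it sells only if the first two lose to it. Adding shoppers, its demand is at most
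\[
(1-\lambda)\left[\rho_n(p)+2x+(n-2)x^2\right]+n\lambda x^{n-1}
\le(1-\lambda)\rho_n(p)+\min\{nx,\ b_nx+nx^2\}.
\]
This proves \eqref{e:upper}. It also shows that profit at rank $x$ is at most $R+vnx$, so the essential infimum of sellers' profits is $R$. If $F$ has no mass points, demand does not depend on priority. All sellers then earn the same profit, which must be $R$.

For \eqref{e:lower}, we may assume $y(x)>\delta$. Any seller can choose a price strictly below $k+y(x)$ with a markup of at least $y(x)-\delta$, or arbitrarily close to $y(x)$ if $\delta=0$. With probability at least $x^{n-1}$ this price is strictly the lowest, and then every buyer who sees it purchases at it. It is seen by all shoppers and by the fraction $1/n$ of costly buyers who start there. Every other costly buyer obtains a second quote with probability at least $1-\bar\rho$, and that quote comes from this seller with probability $1/(n-1)$. Demand in this event is thus at least
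\[
n\lambda+(1-\lambda)(2-\bar\rho)\ge2-\bar\rho .
\]
So every seller earns at least the right-hand side of \eqref{e:lower}. Taking the essential infimum proves the inequality. \qed

\subsection{Proof of Lemma \ref{l:buyers}}

Let $\sigma_j(p)$ be the probability that a buyer with first quote $p$ stops after exactly $j$ visits, if she finds only empty firms. Then
\[
\rho_n(p)=\sum_{j\le N-n}\sigma_j(p)\,Q_n(j).
\]
Let $B_j$ be the set of $p\in B$ for which $j$ is the smallest index with $\sigma_j(p)>0$. These sets are disjoint, and $B\cap\{\rho_n>0\}=\bigcup_{j\le N-n}B_j$.

Fix $j$ such that $j\le N-n$ for some $n\ge2$ with $\theta_n>0$. For $\varepsilon>0$ and each $p\in B_j$ with $\sigma_j(p)\ge\varepsilon$, move probability $\varepsilon$ from the plan ``stop after $j$ empty firms'' to the plan ``make one more visit and then stop.'' This deviation cannot be profitable. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
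\[
E\left[q_n(j)\int_{B_j}\gamma\,dF\right]\le c\,E\left[Q_n(j)F(B_j)\right].
\]
Let $w>0$ be the minimum of $q_n(j)$ over $2\le n\le N-j$ with $\theta_n>0$. By the definition of $\Gamma$, we have $Q_m(j)\le\Gamma w$ whenever $\theta_m>0$. Hence
\[
E\left[\int_{B_j}\gamma\,dF;\ 2\le n\le N-j\right]\le\Gamma c\Pr(p_1\in B_j).
\]
Summing over $j$ completes the proof. \qed

\subsection{Proof of Lemma \ref{l:link}}

Fix $t\ge0$ and $0<x_0<z_0<1$. Let $x_t$ be the essential infimum of $\{x:r(x)\le t\}$, with $x_t=1$ if this set is null. Put $\xi=\min\{x_t,x_0\}$. Then $r>t$ almost everywhere on $(0,\xi)$.

Let $x\downarrow\xi$ in \eqref{e:upper}. If $x_t<x_0$, do so along points with $r(x)\le t$. Otherwise use $r(x)\le\bar\rho$. Since $\xi y(\xi)\le\int_0^\xi y$, in both cases we obtain
\begin{equation}\label{e:area}
R\le vt+\left(b_n+nx_0+\frac{\bar\rho}{x_0}\right)\int_0^\xi y(x)\,dx .
\end{equation}

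For almost every $x<x_0$, \eqref{e:upper} gives $R\le y(x)[(1-\lambda)\bar\rho+nx_0]$. Also, \eqref{e:lower} gives $y(z_0)\le\delta+R/z_0^{n-1}$. Therefore
\[
y(z_0)\le\delta+\kappa\,y(x),\qquad\text{where }\ \kappa=\frac{(1-\lambda)\bar\rho+nx_0}{z_0^{n-1}} .
\]
A second quote has rank above $z_0$ with probability $1-z_0$, so
\[
\gamma(k+y(x))\ge(1-z_0)\big(y(x)-y(z_0)\big)\ge(1-z_0)(1-\kappa)\,y(x)-\delta .
\]
If $\kappa<1$, substituting into \eqref{e:area} yields
\[
R\le vt+\frac{b_n+nx_0+\bar\rho/x_0}{(1-z_0)(1-\kappa)}\left(\int_{\{\rho_n>t\}}\gamma\,dF+\delta\right).
\]

For (i), take $t=0$, $x_0=\lambda/(2n)$ and $z_0^{n-1}=1-\lambda/4$. Then $\kappa\le(1-\lambda/2)/(1-\lambda/4)<1$. For (ii), choose first $z_0$, then $x_0$, and then $\rho_0$ sufficiently small. \qed

\subsection{Proof of Lemma \ref{l:rare}}

(i) Lemmas \ref{l:buyers} and \ref{l:link}(i) give $E[R;n\ge2]\le C(\Gamma c+\delta)$. This is at most $C'c$ for small $c$, where $C'=C(\Gamma+1)$. As $R_n$ is nonnegative and nonincreasing,
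\[
\theta_n\,G(\eta/2)\,R_n(\eta/2)\le C'c .
\]
For $p\ge\eta$ we have $R_n(\eta/2)\ge(1-\lambda)\rho_n(p)\,\eta/2$. The claim follows because $G(\eta/2)>0$.

(ii) Fix $\eta_0\in(0,v)$ and divide the oligopoly states into two groups. If $F([\eta_0,v])>0$, sellers of low enough rank charge at least $\eta_0$. Letting $x\to0$ in \eqref{e:upper} then gives $R\le vK_{\eta_0}c$.

In the remaining states, the integral in Lemma \ref{l:link}(i) runs over prices below $\eta_0$. Apply Lemma \ref{l:buyers} with $B=[0,\eta_0)$. As prices are at least $k$, we have $\Pr(p_1\in B)\le G(\eta_0)$. So these states contribute at most $C(\Gamma cG(\eta_0)+\delta)$ to the expectation of $R$. Altogether,
\[
\limsup_{c\to0}E[R;\ n\ge2,\ k<\eta]/c\le vK_{\eta_0}G(\eta)+C\Gamma G(\eta_0).
\]
Let $\eta\to0$ and then $\eta_0\to0$, using $G(0)=0$. \qed

\subsection{Proof of Theorem \ref{t:main}}

By Lemma \ref{l:rare}(i), the probability in part (i) is at most $K_\eta c+G(\eta)$ for every $\eta$. This proves (i).

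Let $b$ be the largest $b_n$ over $n\ge2$ with $\theta_n>0$. In states with $k\ge\eta$ we have $\bar\rho\le K_\eta c$, so Lemma \ref{l:link}(ii) applies for small $c$. With $t=0$ and Lemma \ref{l:buyers}, it gives
\[
E[R;\ n\ge2,\ k\ge\eta]\le(b+\varepsilon)(\Gamma c+\delta).
\]
Lemma \ref{l:rare}(ii) handles the other states, and hence
\begin{equation}\label{e:rent}
\limsup E[R;\ n\ge2]/c\le b\,\Gamma .
\end{equation}
Without mass points, $M=E[R;n\ge2]$ by Lemma \ref{l:sellers}. This proves (iii).

The same split of states, with $1\le2-\bar\rho\le2$, shows that for each $m\ge2$
\begin{equation}\label{e:half}
E\left[\frac{R}{2-\bar\rho};\ n=m\right]=\frac12E[R;\ n=m]+o(c).
\end{equation}
The cheapest seller's rank has density $nx^{n-1}$. By \eqref{e:lower}, its expected markup in a given state is at most $\delta+nR/(2-\bar\rho)$. Therefore
\begin{equation}\label{e:min}
M_0\le\frac12E[nR;\ n\ge2]+o(c)\le N\Gamma c+o(c),
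\end{equation}
where we used \eqref{e:rent} and $b\le2$. A costly buyer could visit all firms, so $L\le M_0+(N-1)c$. This proves (ii). \qed

\subsection{Proof of Proposition \ref{p:trans}}

Fix $k$ and the buyers' strategy. Consider all symmetric equilibria of the sellers' game for all $n\ge2$ with $\theta_n>0$. Let $\underline p\ge k$ be the infimum of their price supports. Under any belief, unvisited sellers charge at least $\underline p$. A buyer therefore stops as soon as she sees a price below $\underline p+c$. If $\underline p+c>v$, we are done.

Otherwise, for small $\varepsilon>0$, take one of these equilibria and an optimally chosen price $p\le\underline p+\varepsilon$ in it. Take also a feasible price $p'\in[\underline p+c-\delta-\varepsilon,\ \underline p+c)$. A costly buyer who reaches this seller has seen only prices of at least $\underline p+c$. So she purchases from it at either $p$ or $p'$. The mass $D$ of these buyers does not depend on the seller's price and is at least $(1-\lambda)/N$.

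Optimality of $p$ requires $(p'-k)D\le(p-k)(D+\lambda)$, that is, $(p'-p)D\le\lambda(p-k)$. Letting $\varepsilon\to0$ gives
\[
\underline p-k\ge\frac{(1-\lambda)(c-\delta)}{N\lambda}.
\]
The bound on $M_0^T$ follows from Fatou's lemma, since $k<v$. \qed

\subsection{Proofs of Theorem \ref{t:duo} and Proposition \ref{p:news}}

We work with newspaper search, which includes the case $N=2$. Now $\rho_n=\rho$ does not depend on $n$, and neither does $R$.

A seller's demand is at most $(1-\lambda)\rho(p)+nx^{n-1}$. So Lemma \ref{l:sellers} holds, by the same proof, with $b_2=2$ and $b_n=0$ for $n\ge3$. Lemma \ref{l:buyers} holds with $\Gamma=1$, because in an oligopoly state the newspaper saves at least $\gamma(p)$. Lemmas \ref{l:link} and \ref{l:rare}, equation \eqref{e:half} and the first inequality in \eqref{e:min} use nothing else.

By Lemma \ref{l:rare}(i), a costly buyer searches with probability $1-o(1)$. As she could always search, $L\le c+M_0$. The markup she pays thus lies between $M_0$ and $M_0+o(c)$. Hence
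\[
M=M_0+o(c),\qquad L=c+M+o(c).
\]

As in the derivation of \eqref{e:rent}, $b_n=0$ gives $E[R;n\ge3]=o(c)$. For any fixed $\varepsilon>0$, the same derivation with $t=\varepsilon c$ and $B=\{\rho>\varepsilon c\}$ gives
\begin{equation}\label{e:two}
E[R;\ n=2]\le2c\Pr(\rho(p_1)>\varepsilon c)+v\varepsilon c+o(c).
\end{equation}
By \eqref{e:min}, $M\le E[R;n=2]+o(c)$. If $\theta_2=0$, we are done. Otherwise we use the following claim, which is proved below.

\begin{claim}\label{cl}
If $\theta_2>0$ and $G$ has a density, then $\Pr(n\ge2,\ \rho(p_1)>\varepsilon c)\to0$ for every $\varepsilon>0$.
\end{claim}

By the claim, the probability in \eqref{e:two} is at most $\theta_1+o(1)$. Letting $\varepsilon\to0$ gives $\limsup M/c\le2\theta_1$. This proves Proposition \ref{p:news}, and also Theorem \ref{t:duo} when $\theta_1=0$.

Now let $N=2$ and $\theta_1>0$. For small $c$ we have $\rho(v)<1$, so searching after the quote $v$ is optimal. Therefore
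\[
E[F(\{v\})\,\gamma(v);\ n=2]\ge c\Pr(p_1=v)\ge\theta_1c .
\]
We have $\gamma(v)\le v-k$. Letting $x\uparrow F(\{v\})$ in \eqref{e:lower} gives $F(\{v\})(v-k)\le\delta+R/(2-\bar\rho)$. By \eqref{e:half}, $E[R;n=2]\ge2\theta_1c-o(c)$. Since sellers earn at least $R$, the same lower bound holds for $M$. This proves Theorem \ref{t:duo}.

\begin{proof}[Proof of Claim \ref{cl}]
Let $g$ be the density of $G$. Put $A=\{\rho>0\}$ and $H=\{\rho>\varepsilon c\}$. We may assume that $H$ is nonempty, and we let $k^*=\sup H$. Fix $\eta>0$ and let $J=[\eta,k^*-\eta]$, which may be empty. For $k\in J$, the definition of $R$ and Lemma \ref{l:rare}(i) give
\begin{equation}\label{e:size}
(1-\lambda)\eta\varepsilon c\le R\le vK_\eta c,\qquad\bar\rho\le K_\eta c .
\end{equation}

Let $\ell=c^{3/4}$ and divide the line into \emph{windows} $W_i=(i\ell,(i+1)\ell]$. Let $S$ be the union of the windows $W_{i+1}$ for which $W_i$ meets $H$. Let $\mathcal Y$ be the set of powers of two in $[c^{1/4},c^{1/8}]$, so that $|\mathcal Y|\to\infty$.

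In Steps 1 to 3 we fix a state with $n=2$ and $k\in J$, a scale $Y\in\mathcal Y$, and the price range $I=(k+Y,k+2Y]$. All error terms are uniform in the state and in $Y$.

\medskip\noindent\emph{Step 1: the total mass in $I$.} Let $X(y)$ be the probability that a seller's markup exceeds $y$. Letting $x\uparrow X(y)$ in \eqref{e:lower} and $x\downarrow X(y)$ in \eqref{e:upper} gives
\[
(2-\bar\rho)X(y)(y-\delta)\le R\le y\big(\bar\rho+2X(y)\big).
\]
By \eqref{e:size}, for $y\in[Y/4,3Y]$ we obtain $X(y)=(1+o(1))R/(2y)=o(1)$. Therefore
\begin{equation}\label{e:total}
F(I)=\int_I\frac{R\,dp}{2(p-k)^2}+o(R/Y).
\end{equation}

\noindent\emph{Step 2: the mass outside $A$.} The demand of a duopolist with price $p$ and rank $x$, on or off the equilibrium path, is
\begin{equation}\label{e:demand}
(1-\lambda)\rho(p)(1-x)+\int_0^x\big[2-(1-\lambda)r(z)\big]\,dz .
\end{equation}
Let $W$ be a window that meets $I$. Consider a seller that optimally charges $p\in W\setminus A$, with markup $y$ and rank $x$. By Step 1, its demand $D$ satisfies $D\le2x\le(1+o(1))R/y$.

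Suppose $W\subset S$. Then there is $p'\in H$ with $p-2\ell<p'<p$. The seller's rank at $p'$ is at least $x$ and is still $o(1)$. By \eqref{e:demand}, moving to $p'$ raises its demand by at least $(1-\lambda)\varepsilon c/2$. Its profit changes by at least
\[
(y-2\ell)(1-\lambda)\varepsilon c/2-2\ell D .
\]
The first term is at least of order $c^{5/4}$ and the second is $O(c^{3/2})$, so the move is profitable. Hence $F(W\setminus A)=0$ for $W\subset S$.

For any other window, let $m$ be the mass of sellers in $W$ to which this seller loses. By cutting its price by at most $\ell+\delta$, it can undercut the whole window. By \eqref{e:demand} this raises its demand by at least $(2-\bar\rho)m$. Optimality requires
\[
(2-\bar\rho)\,m\,(y-\ell-\delta)\le(\ell+\delta)D,
\]
so $m\le(1+o(1))\ell R/(2y^2)$. The essential supremum of $m$ over such sellers is at least $F(W\setminus A)$. Hence
\[
F(W\setminus A)\le(1+o(1))\int_W\frac{R\,dp}{2(p-k)^2}.
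\]

\noindent\emph{Step 3: the gain from search on $A$.} The windows that meet $I$ extend beyond it by at most $2\ell=o(Y)$. Subtracting the bounds of Step 2 from \eqref{e:total} gives
\[
F(I\cap A)\ge\int_{I\cap S}\frac{R\,dp}{2(p-k)^2}-o(R/Y)\ge\frac{R\,|I\cap S|}{8Y^2}-o(R/Y),
\]
where $|\cdot|$ is Lebesgue measure. On $I$ we have $\gamma\ge(3Y/4)(1-X(Y/4))\ge Y/2$. Using \eqref{e:size} and putting $a=(1-\lambda)\eta\varepsilon/16$, we obtain
\begin{equation}\label{e:scale}
\int_{I\cap A}\gamma\,dF\ge ac\left(\frac{|I\cap S|}{Y}-o(1)\right).
\end{equation}

\noindent\emph{Step 4: summing over scales.} Translation is continuous in $L^1$, and $g$ has vanishing mass on short intervals. Hence, uniformly in $S$, $J$ and $0\le z\le2c^{1/8}$,
\begin{equation}\label{e:shift}
\int_Jg(k)\,\mathbf 1_S(k+z)\,dk=\int_{J\cap S}g+o(1).
\end{equation}
Note that $|I\cap S|=\int_Y^{2Y}\mathbf 1_S(k+z)\,dz$, and that for a given $k$ the ranges $I$ are disjoint across $Y\in\mathcal Y$. Sum \eqref{e:scale} over $Y$, take expectations, and apply Lemma \ref{l:buyers}. This gives
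\[
c\ge\theta_2\,ac\,|\mathcal Y|\left(\int_{J\cap S}g-o(1)\right).
\]
As $|\mathcal Y|\to\infty$, we conclude that $\int_{J\cap S}g\to0$.

\medskip\noindent\emph{Step 5: conclusion.} Suppose $n\ge2$ and $p_1\in H$, so that $k\le p_1\le k^*$. One of three events must occur.
\begin{itemize}
\item $k\notin J$. This has probability at most $G(\eta)+\sup_z[G(z+\eta)-G(z)]$.
\item $k\in J$ and $p_1-k>\ell$. By \eqref{e:lower} and \eqref{e:size}, this has probability at most $(vK_\eta c/(\ell-\delta))^{1/(N-1)}$ for small $c$, which tends to zero.
\item $k\in J$ and $p_1\in[k,k+\ell]$. Then $p_1$ lies in the window of $k$ or in the next one, so $k+\ell\in S$ or $k+2\ell\in S$. By \eqref{e:shift} and Step 4, the probability of this tends to zero.
\end{itemize}
Letting $c\to0$ and then $\eta\to0$ proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a21} Atayev, A. (2021): ``Uncertain Product Availability in Search Markets,'' arXiv:2109.15211.

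\bibitem{a22} Atayev, A. (2022): ``Information Asymmetry and Search Intensity,'' arXiv:2206.04576.

\bibitem{bg} Benabou, R. and R. Gertner (1993): ``Search with Learning from Prices: Does Increased Inflationary Uncertainty Lead to Higher Markups?'' \emph{Review of Economic Studies}, 60.

\bibitem{bbm} Bergemann, D., B. Brooks and S. Morris (2021): ``Search, Information, and Prices,'' \emph{Journal of Political Economy}, 129, 2275--2319.

\bibitem{bj} Burdett, K. and K. Judd (1983): ``Equilibrium Price Dispersion,'' \emph{Econometrica}, 51, 955--969.

\bibitem{d94} Dana, J. (1994): ``Learning in an Equilibrium Search Model,'' \emph{International Economic Review}, 35, 745--771.

\bibitem{d71} Diamond, P. (1971): ``A Model of Price Adjustment,'' \emph{Journal of Economic Theory}, 3, 156--168.

\bibitem{ddz} Duffie, D., P. Dworczak and H. Zhu (2017): ``Benchmarks in Search Markets,'' \emph{Journal of Finance}, 72, 1983--2044.

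\bibitem{jssz} Jackson, M., L. Simon, J. Swinkels and W. Zame (2002): ``Communication and Equilibrium in Discontinuous Games of Incomplete Information,'' \emph{Econometrica}, 70, 1711--1740.

\bibitem{jpp} Janssen, M., A. Parakhonyak and A. Parakhonyak (2017): ``Non-Reservation Price Equilibria and Consumer Search,'' \emph{Journal of Economic Theory}, 172, 120--162.

\bibitem{jpw} Janssen, M., P. Pichler and S. Weidenholzer (2011): ``Oligopolistic Markets with Sequential Search and Production Cost Uncertainty,'' \emph{RAND Journal of Economics}, 42, 444--470.

\bibitem{s89} Stahl, D. (1989): ``Oligopolistic Pricing with Sequential Consumer Search,'' \emph{American Economic Review}, 79, 700--712.

\end{thebibliography}

\end{document}
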